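# Searching for integrable lattice maps using factorization on a strip

Claude

*Autonomous unpublished manuscript*

## Abstract

Hietarinta and Viallet searched the quadratic quad equations for a linear common factor after two steps, and estimated entropies from finitely many degrees. We treat the general multilinear equation, with sixteen coefficients and arbitrary factors, and prove that factorization is necessary for integrability. Either all movable singularities cancel within a strip of two rows, or the algebraic entropy exceeds $1/600$. When at least one of the six biquadratics of the equation is nondegenerate, the test on rows and columns is also sufficient. Its solutions fall into six cases, all with at most quadratic growth. In this class there is therefore an entropy gap, there is no intermediate growth, and vanishing entropy does not depend on the direction of evolution.

## 1 Introduction

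A search for integrable equations needs a condition simple enough to be solved for unknown coefficients. The resulting list is complete only if the condition is necessary, and conclusive only if it is sufficient. This paper addresses both questions for factorization.

### 1.1 Factorization and growth in 2D

Algebraic entropy measures the growth of degrees under iteration [2–4]. Hietarinta and Viallet [1] observed that the known quadratic integrable models lose a common factor at the point $(2,2)$. Requiring a linear factor there, they found twelve parent models. They left open the general quartic equation, nonlinear factors, and the integrable descendants of the parents.

Viallet [5] then found the family $Q_V$, where the factor is a biquadratic. Roberts and Tran [6] derived quadratic growth for many models from a conjecture on the common factors. They also noted that some integrable models have no factor at $(2,2)$, and they searched for models with linear growth [7]. Mase [9], extending Halburd's method [10], computed exact degrees of given equations from their singularity patterns.

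These works do not show that an arbitrary equation with small entropy must have a cancellation. An entropy gap is known for birational maps of surfaces [16], but that result concerns two initial values, and a lattice equation has infinitely many.

We use the biquadratics of Adler, Bobenko and Suris [11, 12] and Boll's division into types $Q$, $H^4$ and $H^6$ [13]. As in [8, 9], we follow the degree in a single initial value.

### 1.2 Plan of the paper

Section 2 sets up the degrees. Section 3 defines the test and proves it necessary for every equation (Theorem 1). Section 4 solves it outside type $H^6$ (Theorem 2), and Section 5 proves the growth bounds for the resulting list. For type $H^6$ we obtain necessity only.

## 2 Factorization in 2D

### 2.1 The map

We consider
$$Q(u,p,q,w)=0,\qquad (u,p,q,w)=(x_{n,m},\,x_{n+1,m},\,x_{n,m+1},\,x_{n+1,m+1}).$$
The polynomial $Q$ is irreducible over $\mathbb C$ and has degree one in each variable. Variables lie in $\mathbb P^1$, and a *constant* is a point of $\mathbb P^1(\mathbb C)$. *Transposition* exchanges $p$ and $q$.

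Fix two vertices. Then $Q$ is a bilinear form in the other two, and its determinant is a nonzero biquadratic in the fixed pair. For example,
$$h_B(u,p)=Q_qQ_w-QQ_{qw}.$$
The other edges carry $h_T(q,w)$, $h_L(u,q)$ and $h_R(p,w)$. The biquadratic in $(p,q)$ is called $g$. A factor involving only one variable is a *line*. The equation has **type $H^6$** if all six biquadratics contain lines.

A *plane* is a pair of constants at two vertices for which $Q$ vanishes identically in the other two. By irreducibility there are finitely many. Planes are horizontal (bottom or top), vertical (left or right), or diagonal. The first two kinds are *edge planes*.

The biquadratic of vertices $i,j$ contains the line $x_i=\alpha$ exactly when some plane pairs $x_i=\alpha$ with a vertex other than $j$. Indeed, an identically singular pencil of $2\times2$ matrices has a common left or right null vector. Hence $Q$ has type $H^6$ exactly when it has planes of two different kinds.

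Let $V_B$ be the span of the forms $Q(\cdot,\cdot,q,w)$, and $V_T$ the span of the forms $Q(u,p,\cdot,\cdot)$. Their common dimension is the *horizontal rank*. Their base points are the bottom and top planes. If the rank is two and $V_B=V_T$, the equation is
$$f(q,w)=\varphi(f(u,p)),\tag{1}$$
where $f$ is a ratio of bilinear forms and $\varphi$ is a Möbius map. The spaces $V_L,V_R$ and the vertical rank are defined by transposition.

### 2.2 Keeping track of factors

Take as initial data
$$z=x_{0,0},\qquad b_n=x_{n,-1},\qquad y_m=x_{-1,m}\qquad(n,m\ge0).$$
Let $\delta(n,m)$ be the degree of $x_{n,m}$ in $z$. Thus $\delta(n,0)=\delta(0,m)=1$.

With data on a regular staircase, the degrees of the $N$th iterate in the separate initial values add up to
$$d_N=\sum_{n+m=N}\delta(n,m)+\sum_{n+m=N-1}\delta(n,m).$$
To see this, perform first all steps that do not involve the chosen initial value. A value on the lower level of the staircase enters only through a Möbius function of it at its diagonal neighbour.

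The degree used in [1] lies between the largest term of this sum and $d_N$. Both therefore give the same entropy $\epsilon=\lim N^{-1}\log d_N$. Site-dependent Möbius transformations preserve $\delta$, and specializing coefficients cannot increase it.

For $\xi$ algebraic over a rational function field $K(z)$, with irreducible equation $P(z,\xi)=0$, put $\operatorname{ht}\xi=\deg_zP/\deg_\xi P$. This is the usual function field height. A root of a polynomial whose coefficients have degree at most $d$ has height at most $d$. The height of a multilinear expression in several points is at most the sum of their heights.

### 2.3 Factorization of known models

Two examples show why the point $(2,2)$ is not enough.

- For Hirota's KdV equation $w=u+1/p-1/q$, a zero in a row is followed by a pole, and the lost information returns one site later [17]. There is a common factor in $x_{3,2}$, but none in $x_{2,2}$ [6].
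- For $w=p+uq$, the iterate $x_{2,2}$ has degree two in each of $x_{1,0}$ and $x_{0,1}$, just as for $Q_V$. Nevertheless Theorem 1 will show that its entropy is positive.

## 3 Search

### 3.1 The method

Write the equation as $w=M(u,p)\,q$, where $M$ is a $2\times2$ matrix with determinant $h_B$. Let $c_n$, $n\in\mathbb Z$, be a row of independent variables. The row above it is given by
$$x_0=z,\qquad x_{n+1}=M(c_n,c_{n+1})\,x_n.$$
Each $x_n$ is a Möbius function of $z$. The next row is transported by the matrices $M_n=M(x_n,x_{n+1})$.

Let $F$ be an algebraic closure of $\mathbb C(c_n:n\in\mathbb Z)$. A *point* is a value $t\in\mathbb P^1(F)$ of $z$, or equivalently the sequence $x_n(t)$. Edge $n$ is *singular* at $t$ if $h_B(x_n(t),x_{n+1}(t))=0$.

For a matrix $A(z)$, let $\ell_t(A)$ be the order of $\det A$ at $t$ after the common factor of the entries has been removed. Then
$$|\ell_t(A)-\ell_t(A')|\le \ell_t(AA')\le\ell_t(A)+\ell_t(A'),\qquad \sum_t\ell_t(A)=2\deg A.$$

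A point is *movable* if it has at least one singular edge and only finitely many. It *cancels* if $\ell_t(M_j\cdots M_i)=0$ when $[i,j]$ contains all its singular edges. This means that common factors of the iterates absorb the root $t$ of the determinant completely.

> **Row test.** Every movable point cancels.

The **column test** is the row test for the transposed equation. Up to shifts there are at most four points to examine. For $w=p+uq$, the point $z=0$ has a single singular edge and does not cancel.

For $I\subset\mathbb Z$, let $F_I$ be the algebraic closure of $\mathbb C(c_i:i\in I)$ in $F$. Then $F_I\cap F_J=F_{I\cap J}$. The *core* of $t$ is the set of $n$ with $x_n(t)\in F_{\{n\}}$. We call $x_n(t)$ a *graph* if it is a Möbius function of $c_n$, and identify it with the corresponding $(1,1)$ curve.

**Lemma.** *Let $t$ have a singular edge.*

*(a) The core is an interval. If it is empty, there is exactly one singular edge. Otherwise every singular edge has an end in the core.*

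*(b) If the core has at least two sites, each of its entries is a constant or a graph. Consecutive entries require the following.*

| succession | requirement |
|---|---|
| constant → constant | a top plane |
| constant → graph | a left plane |
| graph → constant | a right plane |
| graph → graph | vertical rank two, hence a left plane |

*A given constant or graph has at most one successor and at most one predecessor.*

*(c) Suppose $t$ is movable and the equation is not a transpose of (1). After a shift, the singular edges lie in $[0,12]$ and $\xi=x_0(t)$ lies in $F_{\{0,1\}}\setminus F_{\{0\}}$. If $c_0,c_1$ are replaced by independent functions of $z$, then $\operatorname{ht}\xi\le3\operatorname{ht}c_0+3\operatorname{ht}c_1$.*

*Proof.* (a) The property $x_i\in F_{(-\infty,i]}$ propagates to the right. Let $i_0$ be the first index where it holds. The property $x_i\in F_{[i,\infty)}$ propagates to the left. Let $i_1$ be the last index where it holds. These indices may be infinite, and the core is $[i_0,i_1]$.

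The curve $w=M(c_n,c_{n+1})q$ is not defined over $\mathbb C$, since $Q$ is irreducible. So it is not a component of $h_B$. At a singular edge $n$ we therefore have $x_n,x_{n+1}\in F_{\{n,n+1\}}$, which gives $i_0-1\le n\le i_1$.

(b) The pairs $(c_n,x_n)$ and $(c_{n+1},x_{n+1})$ are independent generic points of curves $\gamma,\gamma'$, and $Q$ vanishes on $\gamma\times\gamma'$. Fixing a general point of one curve shows that the other lies in a $(1,1)$ curve. So each is a constant or a graph.

Two constants form a top plane. For a constant $\alpha$ followed by a graph, $Q(u,p,\alpha,w)$ is the product of $\gamma'(p,w)$ and a linear form in $u$. This gives a left plane, and the reverse succession is symmetric. For two graphs, $Q$ lies in the ideal generated by their equations. Then the vertical rank is two, $\gamma\in V_L$ and $\gamma'\in V_R$. Uniqueness holds because $M(c_n,c_{n+1})$ is invertible.

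(c) A repeated entry in the core would make the whole sequence periodic under the shift, so $t$ would not be movable. A constant $\alpha$ with a successor gives a line $q=\alpha$ of $g$, so there are at most two such constants. Hence the core has at most three constants and at most three runs of graphs.

An interior member of a run belongs to both pencils $V_L$ and $V_R$. These are distinct, so they share at most one member, and a run has length at most three. The core thus has at most twelve sites.

Shift so that $i_0=1$. The claims about the edges and the field of $\xi$ follow from the proof of (a).

If edge $0$ is singular, $\xi$ satisfies an equation of degree at most two in each of $c_0,c_1$, and the height bound follows. Otherwise either (b) applies to $x_1$, or the core is $\{1\}$ and edge $1$ is singular. In both cases the irreducible equation of $x_1$ has degree at most two in $c_1$. Applying $M(c_0,c_1)^{-1}$ gives the bound. ∎

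### 3.2 The test is necessary

**Theorem 1.** *If an irreducible multilinear quad equation fails the row test or the column test, then $\epsilon>1/600$.*

*Proof.* By symmetry, let $t$ be a movable point in the row test that does not cancel.

Its shifts are distinct points, so $\deg(M_{n-1}\cdots M_0)$ is unbounded. For a transpose of (1) this degree is at most two, because $f(x_{n,1},x_{n,2})=\varphi^n f(x_{0,1},x_{0,2})$. Thus part (c) of the Lemma applies, and we normalize $t$ as there.

*Step 1: copies of $t$ occur in every row.* Fix $m\ge1$ and $j\ge0$. Let $K$ be the field generated by the initial data other than $z$ in the rows below $m$. Then
$$x_{j,m}=T\,y_m,\qquad T\in PGL_2(K(z)),\qquad \deg T=\delta(j,m).$$
The entries of row $m-1$ are algebraically independent. Let $\xi_j$ be $\xi$ evaluated at $(x_{j,m-1},x_{j+1,m-1})$. Put $\eta_j=T^{-1}\xi_j$, and let $P_j(z,y_m)$ be the irreducible equation of $\eta_j$.

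The condition $P_j=0$ only prescribes $y_m$. It leaves the lower rows generic and makes row $m$ a copy of $t$, shifted by $j$. For $n\ge j+13$, therefore, $P_j$ divides the determinant of the reduced matrix taking $y_{m+1}$ to $x_{n,m+1}$.

That determinant has degree at most $2\delta(n,m+1)$ in $z$. The $P_j$ are distinct, since their sets of singular edges differ. Hence
$$2\delta(n,m+1)\ge\sum_{j=0}^{n-13}\operatorname{ht}\eta_j.\tag{2}$$

*Step 2: these copies have large height.* Neither $T$ nor $x_{j,m-1}$ involves $b_{j+1}$, whereas $x_{j+1,m-1}$ is a nonconstant Möbius function of it. Replace $b_{j+1}$ by three independent copies. Since $\xi\notin F_{\{0\}}$, this gives three distinct values of $\xi_j$, and three corresponding values of $\eta_j$, with unchanged heights.

These three pairs determine $T$, by a formula of degree one in each of the six points. So $\delta(j,m)\le3\operatorname{ht}\eta_j+3\operatorname{ht}\xi_j$. With (2) and the Lemma we get
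$$2\delta(n,m+1)\ge\sum_{j=0}^{n-13}\Big[\tfrac13\delta(j,m)-3\delta(j,m-1)-3\delta(j+1,m-1)\Big].\tag{3}$$

This also holds for $m=0$, with $\delta(j,-1)=0$. In that case each shift of $t$ supplies its own value of $z$. These values are nonconstant, so the additional edge $(y_0,z)$ is not singular at them.

*Step 3: growth.* Suppose $\epsilon\le1/600$. Put $s=599/600$ and $D_m=\sum_{n\ge0}\delta(n,m)s^n$, with $D_{-1}=0$. Since $\log(1/s)>1/600$, the series $\sum_mD_ms^m$ converges. Summing (3) against $s^n$ gives
$$D_{m+1}\ge\frac{s^{13}}{2(1-s)}\Big(\frac{D_m}{3}-7D_{m-1}\Big),\qquad \frac{s^{13}}{2(1-s)}\ge293.$$
If $D_m\ge42D_{m-1}$, this yields $D_{m+1}\ge\frac{293}{6}D_m>42D_m$. By induction $D_m\ge42^mD_0$, a contradiction. ∎

## 4 Results

### 4.1 The list

**Theorem 2.** *For an equation not of type $H^6$, the following are equivalent.*

1. *$\epsilon\le1/600$.*
2. *The equation passes the row and column tests.*
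3. *Up to transposition and one Möbius transformation applied at all sites, it belongs to one of Cases 1–6 below.*
4. *$\delta(n,m)\le2\min(n,m)+1$ for all $n,m\ge0$. In particular $d_N\le N^2+N+1$.*

#### Case 1

There are no edge planes, and with generic corner data
$$x_{2,2}\ \text{has degree at most two in}\ x_{0,1}.\tag{F}$$
Without cancellation this degree is four. We will see that the cancelled factor is $g(x_{1,0},x_{0,1})$. The generic $Q_V$ belongs here.

#### Case 2

The equations (1).

#### Case 3

Let either $x'=x$ and $j=0$, or $x'=1/x$ and $j=1$. The equation is
$$a\,uq+b(uw'+p'q)+d\,p'w'+r_1(u+q)+r_2(p'+w')+r_0=0,\qquad abd\ne0.$$
Its coefficients must satisfy $k_L(x,y)=\lambda(xy)^jk_R(x',y')$ for some $\lambda\ne0$, where
$$\begin{aligned}k_L(x,y)&=(b^2-ad)xy+(br_2-dr_1)(x+y)+r_2^2-dr_0,\\ k_R(x,y)&=(b^2-ad)xy+(br_1-ar_2)(x+y)+r_1^2-ar_0.\end{aligned}$$

#### Case 4

$$a_1up+a_2uq+a_3(uw+pq)+a_4pw=0.$$
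This is Case 2 of [1] with one coefficient equal to zero.

#### Case 5

$$(u+\kappa p)(q+\kappa w)+r_1(u+\kappa w)+r_3(q+\kappa p)+r_0=0,$$
with $\kappa=-1$ or $r_0=r_1r_3$. These are the transposes of the two integrable subcases displayed under Case 3 of [1], the second alternative up to a translation when $\kappa\neq-1$.

#### Case 6

$$uq+pw\pm(uw-pq)+r_0=0,\qquad r_0\ne0.$$

The implication $1\Rightarrow2$ is Theorem 1, and $4\Rightarrow1$ is clear. We now prove $2\Rightarrow3$. Section 5 proves $3\Rightarrow4$.

### 4.2 Equations without edge planes

Here $M_n$ vanishes at no point, and a core has at most one site. Every point with a singular edge is therefore movable. It has one singular edge or two adjacent ones.

Let $\mu_n(t)$ be the order at $t$ of the common factor of $M_nM_{n-1}$. Then
$$\deg(M_nM_{n-1})=4-\sum_t\mu_n(t),\qquad \mu_n(t)\le\min(\operatorname{ord}_t\det M_n,\ \operatorname{ord}_t\det M_{n-1}).$$
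The supports of $\mu_n$ and $\mu_{n+1}$ are disjoint, so
$$\sum_t\mu_n(t)+\sum_t\mu_{n+1}(t)\le\deg\det M_n=4.$$
Equality for all $n$ means that each such point has two singular edges and that its common factor attains both bounds. This says exactly that the point cancels. So the row test is equivalent to (F), and we obtain Case 1.

If the polynomial varies from square to square, the same count still applies. Condition (F) in every $2\times2$ block then forces $\sum_t\mu_n(t)=2$ and the cancellation of every movable point.

### 4.3 Equations with edge planes

After transposing, we may assume that all planes are horizontal. Then $h_B$ and $h_T$ have no lines, and the horizontal rank is two or three.

In the row test, consecutive entries of a core can only be constants. A singular edge has either two constant ends, which form a top plane, or two nonconstant ends.

In the second situation the core has at most one site, and the matrix on the edge is nonzero. Cancellation requires a second singular edge. Label the two edges $0$ and $1$. Then $x_1\in F_{\{1\}}$, and $x_0,x_2$ are algebraic over $\mathbb C(x_1)$. Hence
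$$Q(\cdot,c_1,x_0,x_1)\equiv0,\qquad Q(c_1,\cdot,x_1,x_2)\equiv0.\tag{4}$$
In particular, **both edges lie on $h_T$, and $(c_1,x_1)$ lies on both $h_L$ and $h_R$.**

In the column test, the transposed Lemma allows three successions. A constant followed by a graph needs a bottom plane, and a graph followed by a constant needs a top plane. Two consecutive graphs need horizontal rank two.

#### Rank three

There is at most one bottom plane and at most one top plane.

Suppose there is a top plane, and use coordinates in which it is $(\infty,\infty)$. Then $Q=Xq+Yw+Z$, where $X,Y,Z$ is a basis of $V_B$, and $h_B=XY$. The curve $h_T$ is the conic of reducible forms in $V_B$. It splits exactly when $V_B$ has a base point, that is, when there is a bottom plane.

Each of $X,Y$ meets the curve $w=M(c_0,c_1)q$ twice. The only possible constant intersection is the top plane. It counts at most once, because the slope of that curve varies with $c_0,c_1$. By (4), both $X$ and $Y$ divide $h_T$. So a bottom plane exists.

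If there were a bottom plane and no top plane, the same description would make $h_B$ irreducible and $h_T$ reducible. All singular edges would be nonconstant, contradicting (4).

We thus have a bottom plane $(\alpha,\beta)$ and a top plane $(\alpha',\beta')$. Moreover $h_B\propto h_T$, and both components pass through both planes. Write
$$h_L=(u-\alpha)(q-\alpha')k_L,\qquad h_R=(p-\beta)(w-\beta')k_R.$$
By (4), the bilinear forms $k_L$ and $k_R$ are irreducible and proportional.

**Different planes.** The point with $(x_0,x_1)=(\alpha',\beta')$ has a singular edge with nonzero matrix. If $\alpha'\ne\beta'$, this is its only singular edge and the row test fails. So we may take $\alpha'=\beta'=\infty$, and then $\alpha,\beta$ are finite.

If $\alpha\ne\beta$, the point $x_0=\alpha$ in the column test has core $\{0\}$. It has a single singular edge, with nonzero matrix, and fails. So we may take $\alpha=\beta=0$.

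The components of $h_B$ and $h_T$ now pass through $(0,0)$ and $(\infty,\infty)$. This leaves
$$Q=a_1up+a_2uq+a_3uw+\tilde a_3pq+a_4pw.$$
With $\Delta=a_3\tilde a_3-a_2a_4$ we find $k_L=a_1a_3u+\Delta q$ and $k_R=a_1\tilde a_3p+\Delta w$. Hence $a_3=\tilde a_3$, which is Case 4.

**Equal planes.** Take $\alpha=\infty$. Take $\beta=\infty$ with $x'=x$, or $\beta=0$ with $x'=1/x$. Then
$$Q=a\,uq+b\,uw'+c\,p'q+d\,p'w'+r_1u+r_2p'+r_3q+r_4w'+r_0,\qquad abcd\neq0.$$
The components of $h_B$ are $Q_q$ and $Q_{w'}$. Those of $h_T$ are $Q_u$ and $Q_{p'}$. As curves, they can be matched in two ways.

If $Q_q\propto Q_u$ and $Q_{w'}\propto Q_{p'}$, then $b=c$, $r_1=r_3$ and $r_2=r_4$. Together with the proportionality of $k_L$ and $k_R$, this is Case 3.

Otherwise $Q_{w'}\propto Q_u$ and $Q_q\propto Q_{p'}$. By (4), edge $0$ lies on $Q_u$ and edge $1$ on $Q_{p'}$. So $M_0$ has image $\beta$ and $M_1$ has kernel $\alpha$. Cancellation forces $\alpha=\beta$, hence $x'=x$. Normalizing $a=1$ gives
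$$b=\kappa,\qquad c=\pm\kappa,\qquad d=\kappa^2,\qquad r_4=\kappa r_1,\qquad r_2=cr_3.$$

For $c=\kappa$, rank three means $r_1\ne r_3$, and
$$k_L\propto(r_3-r_1)(u-q)+r_1r_3-r_0,\qquad k_R\propto\kappa(r_1-r_3)(p-w)+r_1r_3-r_0.$$
These are proportional exactly in Case 5.

For $c=-\kappa$,
$$\begin{aligned}k_L&\propto2uq+(r_1+r_3)(u+q)+r_0+r_1r_3,\\ k_R&\propto2\kappa^2pw+\kappa(r_1-r_3)(p+w)+r_0-r_1r_3.\end{aligned}$$
A translation makes $r_1+r_3=0$. Proportionality and irreducibility then give $r_1=r_3=0$, $r_0\ne0$ and $\kappa^2=1$. This is Case 6.

#### Rank two

Now $h_B$ is a product of two members of the pencil $V_B$. They correspond to the reducible members of $V_T$. Likewise $h_T$ is a product of two members of $V_T$.

Each component of $h_B$ belongs to $V_T$. Otherwise it would meet the generic member of $V_T$ at a nonconstant point, and (4) would place it in $V_T$ after all.

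If $V_B=V_T$ we have Case 2. If not, the pencils share only one member $\gamma$. Then $h_B=\gamma^2$, and $V_T$ has a double base point $(\alpha',\beta')$.

At the point $(x_0,x_1)=(\alpha',\beta')$, the determinant of $M_0$ has order four. If $\alpha'\ne\beta'$, this is the only singular edge, so $M_0$ must vanish to order two. Then $V_B$ has the same double base point and tangent as $V_T$, contrary to $V_B\neq V_T$. So we may take $\alpha'=\beta'=\infty$, which gives
$$Q=(w-\kappa q-c)(p-\kappa u-c)-N(u,p).$$
The curve $h_L$ consists of the double line $q=\infty$ and the lines given by $N(u,\kappa u+c)$. This last polynomial is nonconstant, since $V_B\ne V_T$. Let $\alpha$ be any finite root.

Apply the column test to $x_0=\alpha$. A finite constant has no predecessor, so the core starts at $\alpha$. A graph with a predecessor lies in $V_T$, and a graph with a successor lies in $V_B$. Only $\gamma$ can have both, and its successor is $\infty$. The core is therefore finite.

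All singular edges have a constant end, so cancellation requires the succession $\alpha\to\gamma\to\infty$. As $\gamma$ has only one predecessor, $\alpha$ is the only finite root.

The succession $\alpha\to\gamma$ means $N(u,\alpha)\equiv0$. Then $(\alpha-c)/\kappa$ is also a root, so it equals $\alpha$. Translating $\alpha$ to $0$ gives $c=0$, and $N=\lambda up$ or $N=\lambda p$. The first possibility belongs to Case 4.

For $N=\lambda p$, the singular edges are $(0,x_1)$, $(x_1,\infty)$ and $(\infty,x_3)$, with $\ell_t=1,2,1$. The first matrix has image $\kappa x_1+\lambda$ and the second has kernel $\kappa x_1$. Their product has $\ell_t=3$, so the full product has $\ell_t\ge2$ and the test fails. This completes the classification.

## 5 The integrable cases

### 5.1 Exact growth in Case 1

We allow nonautonomous equations here, because Cases 4–6 will be limits of them. The recurrence (6) below is the one that Roberts and Tran obtained conditionally [6].

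**Proposition.** *Let each square carry an irreducible multilinear polynomial without edge planes, and let (F) hold in every $2\times2$ block. Then $\delta(n,m)=2\min(n,m)+1$.*

*Proof.* Fix a prime divisor in the space of initial data. For a square, let $\sigma$ be the order of the factor cancelled in computing $w$ from $u,p,q$. Let $\sigma^*$ be the order cancelled in computing $u$ from $w,p,q$.

The matrix taking $u$ to $w$ has determinant $g$, so $\sigma+\sigma^*=\operatorname{ord}g$. In local coordinates, the Jacobian of the replacement $u\mapsto w$ has order $\sigma^*-\sigma$.

The total Jacobian order from the initial data to any later staircase is nonnegative. If it is zero, the divisor maps onto a divisor on that staircase. Summing over the values of $z$ gives
$$\sum\sigma=\delta_u+\delta_p+\delta_q-\delta_w,\qquad \sum\sigma^*=\delta_w+\delta_p+\delta_q-\delta_u.\tag{5}$$

*One block.* Use the notation of Section 4.2 and let $\mu_1(t)>0$. The core is $\{1\}$. The image of $M_0$ equals the kernel of $M_1$; call it $N$. It lies in $F_{\{1,2\}}$.

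If $x_0\notin F_{\{1\}}$, then $x_0$ is transcendental over $F_{\{1,2\}}$, and $Q(x_0,x_1,\cdot,N)\equiv0$ gives a right plane. So $x_0\in F_{\{1\}}$. Since $c_0$ is free, it follows that $g(c_1,x_0)=0$.

On the lower left square, $\sigma=0$ and $\sigma^*=\operatorname{ord}_tg$. On the two side squares $g\ne0$, because $g$ has no lines and one of its arguments is free. On the upper right square, $\sigma=\mu_1(t)$.

On that last square $\sigma^*=0$. Indeed, $t$ cancels, so $x_{2,2}$ still depends on the free value $x_{0,2}$. If $\sigma^*>0$, the pair $(x_2(t),N)$ would be a diagonal plane. Then $x_2(t)$ would be constant, adding a second site to the core.

The Jacobian inequality gives $\mu_1(t)\le\operatorname{ord}_tg$. Both sides sum to two over all $t$, so they agree at every root of $g$. Thus each component of $g=0$ is contracted on the first square and restored on the last, with total Jacobian order zero.

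*The whole lattice.* Follow a prime divisor through the squares in increasing order, starting from a staircase on which it is a divisor. Steps with $g\ne0$ preserve this property.

If $g=0$ on the next square $S$, the divisor is a component of $g(p,q)=0$ and all other values on the staircase are free. First perform the steps needed to put the block based at $S$ in corner position. Each uses a pair of independent values and has $g\neq0$. Then cross the block as above. The result is again a divisor.

By induction, $\sigma^*(S)=\sigma(S+(1,1))$ for every square $S$, and $\sigma$ vanishes on all squares not of the form $S+(1,1)$. By (5),
$$\delta(n+2,m+2)-\delta(n+2,m+1)-\delta(n+1,m+2)+\delta(n+1,m)+\delta(n,m+1)-\delta(n,m)=0\tag{6}$$
for $n,m\ge-1$ with $(n,m)\ne(-1,-1)$. Also $\delta(1,1)=3$. With the boundary values of Section 2.2, the unique solution is $2\min(n,m)+1$. ∎

### 5.2 Cases 4–6 as limits

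Put a value $C$ at the centre of a block and values $S,W,E,N$ at its south, west, east and north neighbours. Call this a *cross* if each of the four polynomials vanishes identically in its outer corner.

With $c_1=S$ and $z=W$, a cross gives $x_1=C$, $x_2=E$ and $M_1M_0=0$. So (F) holds if a generic $S$ belongs to two crosses with different $W$.

In each case below we deform the equation into one with this property. The deformed $h_B$ and $h_L$ have no lines, so there are no edge planes. The Proposition applies, and its value of $\delta$ is an upper bound in the limit.

**Case 4.** Add a term $\tau qw$. For generic coefficients, a scaling $x_{n,m}\mapsto A^nB^mx_{n,m}$ makes the equation invariant under both reflections of the square. Each of the two distinct roots $W$ of $g(S,W)=0$ then gives a cross, with $E=W$ and $N=S$.

**Case 5.** We may assume $r_1\ne r_3$, the remaining equations being limits. Put $\theta=-\kappa$ and $\rho_n=\tfrac12(r_3-r_1)\theta^n$. In the variables $\theta^nx_{n,m}$, after an $n$-dependent translation, the equation is
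$$(u-p)(q-w)+\rho_n(q-u+w-p)-\rho_n^2+\theta^{2n}(r_0-r_1r_3)=0.$$
The last term vanishes unless $\theta=1$. When $\theta=1$, a translation proportional to $m$ removes it.

Now add $\tau\rho_n(q-u)(w-p)$. In the variables $x_{n,m}+m/\tau$ the result is the equation Q1 of [11],
$$\alpha_n(u-q)(p-w)-(u-p)(q-w)+\tau^{-2}\alpha_n(\alpha_n-1)=0,\qquad\alpha_n=-\tau\rho_n.$$
Its two crosses are
$$S=N=C\pm1/\tau,\qquad W=C\pm\alpha_n/\tau,\qquad E=C\pm\alpha_{n+1}/\tau.$$

**Case 6.** The change $x\mapsto(-1)^nx$ exchanges the two signs, so take the upper one. Add $(-1)^m\tau\,upqw$, and let $\tau'$ be this coefficient on the lower row of the block. Substitution verifies the two crosses
$$C^2-W^2=\tau'r_0WC,\qquad S=\frac{-r_0}{C-W},\qquad E=-W,\qquad N=\frac{-r_0}{C+W}.$$

### 5.3 The linearizable cases

In Case 2, for $n\ge0$ the value $f(x_{n,m},x_{n+1,m})$ is determined by the initial row and does not involve $z$. So $x_{n,m}$ is a Möbius function of $x_{0,m}$ with coefficients free of $z$, and $\delta=1$.

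For Case 3 we use a first integral. Integrals of this kind are known for the trapezoidal $H^4$ equations [14, 15]. Put
$$X(u,p')=au+bp'+r_1,\qquad Y(u,p')=bu+dp'+r_2.$$
On $Q=0$, the definitions of the biquadratics give
$$k_L(u,q)=Y(u,p')\,Y(q,w'),\qquad k_R(p',w')=X(u,p')\,X(q,w').$$
It follows that
$$I_{n,m}=\frac{Y(x_{n+1,m},x'_{n+2,m})}{x_{n+1,m}^{\,j}\,X(x_{n,m},x'_{n+1,m})}\qquad\text{satisfies}\qquad I_{n,m}I_{n,m+1}=\lambda.$$

For $n\ge0$, $I_{n,m}$ is therefore free of $z$. Since $x'_{1,0}$ is affine in $z$, the function $I_{-1,0}$ has degree at most one, and so does every $I_{-1,m}$.

Solve the definition of $I_{n,m}$ for $x'_{n+2,m}$. For both values of $j$, the map
$$(x_{n,m}:x'_{n+1,m}:1)\longmapsto(x_{n+1,m}:x'_{n+2,m}:1)$$
is projective linear, with entries affine in $I_{n,m}$. Starting from $(y_m:x'_{0,m}:1)$, which has degree one, we obtain $\delta(n,m)\le2$. This completes the proof of Theorem 2.

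## 6 Conclusions

Factorization within two rows is necessary for vanishing entropy, for every multilinear quad equation. Outside type $H^6$ the row and column tests are also sufficient. Theorem 2 therefore determines, in particular, all integrable descendants of the parents in [1] that are not of that type.

The list is invariant under the symmetries of the square. For Cases 2–6 this is read off from the formulas, using $x\mapsto1/x$ where needed. Condition (F) is invariant under horizontal reflection, which inverts the transport matrices, and under transposition by Theorem 2. So, outside type $H^6$, the entropy vanishes for all four fundamental evolutions or for none.

Type $H^6$ is not classified here, and the tests as stated cannot decide it. The equation $w=upq$ has no movable points, yet its degrees grow exponentially. A natural stronger condition is that $\deg(M_{n-1}\cdots M_0)$ stay bounded, for rows and for columns. We have not proved that this characterizes vanishing entropy. Nor have we tried to optimize the constant $1/600$.
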